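\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\title[Homological detection of the Nielsen--Thurston type]{An exponential bound for the homological detection of the Nielsen--Thurston classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\yt}{\widetilde}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a mapping class of a surface $S$, with largest stretch factor $\lambda$. We construct finite covers of a fixed list of configuration spaces, of degree polynomial in $\lambda$, whose homology determines both the Nielsen--Thurston type of $f$ and the exact value of $\lambda$. The degree is therefore at most exponential in the word length of $f$. We deduce that being pseudo-Anosov is an effectively open condition in the profinite topology. For each pseudo-Anosov $f$ we give a finite quotient of $\Mod(S)$, of order at most exponential in a power of $\lambda$, in which $f$ is not conjugate to any reducible or periodic class.
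\end{abstract}

\section{Introduction}

In this paper we give a homological test for the Nielsen--Thurston type of a mapping class, with an explicit bound on the degree of the cover on which the test is run. Throughout, $S$ is a connected orientable surface of finite type which has negative Euler characteristic and contains an essential, nonperipheral curve. For $f\in\Mod(S)$ we write $\lambda(f)$ for the largest stretch factor of a pseudo-Anosov piece of $f$, normalized so that $\lambda(f^k)=\lambda(f)^k$. If there is no such piece, then $\lambda(f)=1$.

In Section \ref{s:back} we fix a finite cover $\Sigma\to S$ and an integer $N$, both depending only on $S$, so that $f^N$ always has a preferred lift $F\in\Mod(\Sigma)$. Put $m_*=2|\chi(\Sigma)|$. For each $M\geq2$ and $0\le m\le m_*$, Section \ref{s:covers} constructs a finite group $G_{m,M}$ and a regular cover $X_{m,M}$, with deck group $G_{m,M}$, of the space of ordered configurations of $m$ points on $\Sigma$. The group $\Mod(\Sigma)$ acts on the homology of $X_{m,M}$ and commutes there with the deck group. Each $u\in G_{m,M}$ thus gives a Lefschetz number
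\[\Lambda(F,u)=\sum_i(-1)^i\tr\big(Fu^{-1}\mid H_i(X_{m,M};\bQ)\big).\]
Certain elements of $G_{m,M}$ will be called \emph{unpaired}. This is an explicit finite condition which does not refer to $f$.

\begin{thm}[Cover Theorem]\label{t:cover}
There is a constant $C=C(S)$ such that every $X_{m,M}$ has degree at most $M^C$, and such that the following hold whenever $M\geq(2\lambda(f))^C$.
\begin{enumerate}
\item The class $f$ is pseudo-Anosov if and only if $\Lambda(F,u)\neq0$ for some $m\le m_*$ and some unpaired $u\in G_{m,M}$.
\item The number $\lambda(f)$ can be computed from the set of pairs $(m,u)$ with $\Lambda(F,u)\neq0$.
\item The class $f$ has finite order if and only if $F$ acts trivially on $H_*(X_{m,M};\bQ)$ for all $m\le m_*$.
\end{enumerate}
\end{thm}

The ``if'' direction of (1) holds for every $M$, whatever the size of $f$. This makes the test useful in finite quotients, where a coset contains arbitrarily complicated elements.

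\begin{thm}[Quotient Theorem]\label{t:quotient}
There are a constant $C=C(S)$ and, for each $M\ge2$, an explicit normal subgroup $\Gamma(M)<\Mod(S)$ of index at most $\exp(M^C)$, with the following property. Suppose that $M\geq(2\lambda(f))^C$ and that $g$ is any mapping class conjugate to $f$ in $\Mod(S)/\Gamma(M)$.
\begin{enumerate}
\item If $f$ is pseudo-Anosov, then so is $g$.
\item Either $\lambda(g)=\lambda(f)$ or $(2\lambda(g))^C>M$. In particular, $\lambda(g)\geq\lambda(f)$.
\end{enumerate}
\end{thm}

So if $f$ is pseudo-Anosov, the whole coset $f\,\Gamma(M)$ consists of pseudo-Anosov classes, and $f$ minimizes the stretch factor on it. We record two consequences.

\begin{cor}\label{c:ball}
For each finite generating set of $\Mod(S)$ there is an integer $K$ with the following property. For $n\geq1$, the Nielsen--Thurston type and the number $\lambda(f)$ of a class $f$ of word length at most $n$ are determined by its action on the homology of covers $X_{m,M}$ of degree at most $K^n$. They are also determined, among classes of word length at most $n$, by the conjugacy class of $f$ in one finite quotient of order at most $\exp(K^n)$.
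\end{cor}

\begin{cor}\label{c:curves}
Let $\alpha$ and $\beta$ be curves on $S$, let $M\geq(2\,i(\alpha,\beta)^2+4)^C$, and let $h\in\Gamma(M)$. Then $i(\alpha,h(\beta))\geq i(\alpha,\beta)$. If $\alpha$ and $\beta$ fill $S$, then so do $\alpha$ and $h(\beta)$.
\end{cor}

The problem comes from Koberda \cite{Kob}, who showed that the type of a mapping class is visible in the homology of some finite cover of $S$. Koberda and Mangahas \cite{KM} bounded the degree of that cover by a computable function of word length. They first bound the length of a possible reducing curve, and then separate each shorter curve from its image in a tower of covers. Their bound is not explicit, and their test depends on a word for $f$. Ours depends only on the conjugacy class of $f$, and it excludes all reducing curves at once.

Other homological results are of a different kind. The Casson--Bleiler criterion \cite{CB} is sufficient but not necessary for being pseudo-Anosov; see \cite{KMi} for recent work on it. Hadari \cite{Had} and Liu \cite{Liu1} showed that positive entropy produces an eigenvalue off the unit circle in some finite cover. This does not distinguish pseudo-Anosov from reducible classes, and by McMullen \cite{McM} such eigenvalues stay bounded away from $\lambda(f)$ when there is an odd interior singularity. Liu \cite{Liu2} proved that the stretch factor is determined by the actions on all finite quotients of $\pi_1(S)$ together. His proof uses virtual specialness of $3$--manifold groups and gives no bound. See \cite{Xu} for the subsequent work on profinite rigidity, and \cite{Ueki} for an effective study of once-punctured torus bundles. We know of no earlier explicit bound in Theorems \ref{t:cover} and \ref{t:quotient} for general $S$. As an algorithm, our test does not compete with the polynomial-time one of Bell and Webb \cite{BW}.

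The idea of the proof is as follows. A Lefschetz number on a configuration space is a signed count of ways to mark fixed points of $F$. To each marking we attach a bounded list of integers, coming from the double covers branched over the marked points. Marking the odd singularities gives the fastest possible growth, so the contribution of that marking cannot be cancelled. The integers are at most polynomial in $\lambda(f)$, so this remains true modulo $M$. On the other hand, an invariant curve forces the double covers to come in pairs with equal lists, and this identity survives reduction modulo any $M$.

Several ingredients are borrowed. Representations on the homology of covers of configuration spaces go back to Lawrence \cite{Law}. Jiang and Zheng \cite{JZ} use fixed point theory on configuration spaces to count forced orbits of braids. Recovering fixed point data from Lefschetz numbers twisted by finite groups is the method of \cite{Liu2}. Lemma \ref{l:growth} is a form of a known fact about orientable foliations; compare \cite{BB}.

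These results fall short of the question behind \cite{Kob,KM}, namely whether one fixed cover works for all mapping classes. A positive answer would show that $\Mod(S)$ is linear, and we do not settle it. Our covers are covers of configuration spaces, not of $S$. We do not know whether their degree can be made polynomial in word length.

\section{Background}\label{s:back}

A \emph{curve} is an essential, nonperipheral simple closed curve, usually taken up to isotopy. When convenient we replace punctures and marked points by boundary circles, so that surfaces are compact. All constants depend only on $S$ unless we say otherwise.

\subsection{Normal forms}
We refer to \cite{FM,FLP} for the facts in this subsection. A \emph{normal form} of a mapping class is a representative with three properties:
\begin{itemize}
\item it preserves a union of disjoint annuli, consisting of neighborhoods of the canonical reducing curves and collars of the boundary circles;
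\item its first return map to each complementary \emph{piece} is periodic or pseudo-Anosov;
\item it has no fixed points on the boundary of the surface.
\end{itemize}

Fixed points in the interior of a pseudo-Anosov piece $Y$ are isolated. An interior singularity has $p\geq3$ prongs, and it is \emph{odd} if $p$ is odd. If each of its prongs is fixed, then its index is $1-p$. By the Euler--Poincar\'e formula, $Y$ has at most $2|\chi(Y)|$ interior singularities, and their prong numbers are bounded in terms of $\chi(Y)$.

The obstruction to orienting the unstable foliation is a class in $H^1(Y\setminus\mathrm{sing};\bZ/2)$, which we call the \emph{orientation class}. It extends over an interior singularity exactly when that singularity is even.

\subsection{An auxiliary cover}

\begin{lemma}\label{l:sigma}
There is a finite characteristic cover $\Sigma\to S$ with the following properties.
\begin{enumerate}
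\item Each component of the preimage of a curve covers that curve with even degree.
\item Let $\sigma$ be a multicurve and $\gamma\in\sigma$. Then each component of the preimage of $\gamma$ is nonseparating in the complement of the preimage of $\sigma\setminus\{\gamma\}$. In particular it is nonseparating in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many $\Mod(S)$--orbits of pairs $(\sigma,\gamma)$. It is enough to find, for each pair, a finite quotient of $\pi_1(S)$ such that the properties hold in every finite regular cover dominating it. For (1), use that $\pi_1(S)$ is residually a finite $2$--group.

For (2), let $S'$ be the component of $S\setminus(\sigma\setminus\{\gamma\})$ containing $\gamma$. The fundamental groups of the components of $S'\setminus\gamma$ are finitely generated proper subgroups of $\pi_1(S')$. By subgroup separability \cite{Scott}, we may arrange that their images in the deck group are proper subgroups of the image $H$ of $\pi_1(S')$.

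In a component of the preimage of $S'$, consider the graph dual to the preimage of $\gamma$. The group $H$ acts on it transitively on edges, without inversions, and without a fixed vertex. If one edge were separating, then all would be, and the graph would be a tree. The finite group $H$ would then fix a vertex, a contradiction.
\end{proof}

Fix such a $\Sigma$. Let $\Gamma_0<\Mod(S)$ consist of the classes $f$ having a lift that acts trivially on $H_1(\Sigma;\bZ/6)$. By Serre's lemma, nontrivial deck transformations act nontrivially on $H_1(\Sigma;\bZ/3)$. So this lift is unique, and we call it $\yt f$. The subgroup $\Gamma_0$ is normal and of finite index, and $f\mapsto\yt f$ is a homomorphism. If $h'$ is any lift of $h\in\Mod(S)$, then the preferred lift of $hfh^{-1}$ is $h'\yt fh'^{-1}$.

Now fix $N\geq1$ so that the following hold for every $f\in\Mod(S)$.
\begin{itemize}
\item We have $f^N\in\Gamma_0$, and $f^N=1$ if $f$ has finite order.
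\item The preferred lift $F$ of $f^N$ has a normal form, lifted from $S$, which preserves each piece, each reducing curve together with its sides, and each interior singularity together with each of its prongs.
\end{itemize}
This is possible because the number of objects involved is bounded. The letter $F$ always denotes this lift. Thus $\lambda(F)=\lambda(f)^N$, and $F$ is pseudo-Anosov exactly when $f$ is.

\begin{lemma}\label{l:twist}
If $\lambda(f)=1$ and $f$ has infinite order, then $F$ acts nontrivially on $H_1(\Sigma;\bZ)$.
\end{lemma}

\begin{proof}
Some power of $F$ is a multitwist $T$ along the preimage of a nonempty multicurve $\sigma$. All lifts of a given $\gamma\in\sigma$ occur with the same exponent $e\neq0$. By Lemma \ref{l:sigma}(2), there is a loop $a$ which crosses one lift of $\gamma$ exactly once and misses the preimage of $\sigma\setminus\{\gamma\}$. Then
\[\langle Ta-a,a\rangle=\pm e\sum_{\yt\gamma}\langle a,\yt\gamma\rangle^2\neq0,\]
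where the sum runs over the lifts of $\gamma$.
\end{proof}

\subsection{Marking fixed points}\label{s:expansions}
Choose points $z_1,z_2,\ldots$ on $\Sigma$ and put $\Sigma_m=\Sigma\setminus\{z_1,\dots,z_m\}$. Let $\Mod_m$ be the mapping class group of $\Sigma$ with these $m$ points fixed individually. Let $P_m$ be the fundamental group of the ordered configuration space $\Conf_m(\Sigma)$, which is aspherical. We have the Birman exact sequences
\[1\to P_m\to\Mod_m\to\Mod(\Sigma)\to1,\qquad 1\to\pi_1(\Sigma_m)\to\Mod_{m+1}\to\Mod_m\to1.\]

Let $\varphi\in\Mod_m$, and choose a representative with no fixed points on the boundary. Marking a fixed point $x$ gives a lift $\varphi_x\in\Mod_{m+1}$, defined up to conjugation by $\pi_1(\Sigma_m)$. This conjugacy class is constant on each Nielsen class. Partition the fixed set into finitely many open and closed subsets $D$ on which it is constant, and choose $x\in D$ for each $D$.

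Let $W$ be a finite-dimensional representation of $\Mod_{m+1}$ over any field, and let $\theta$ be an endomorphism of $W$ commuting with the action. The twisted Lefschetz formula \cite[Section 1]{Jiang} reads
\begin{equation}\label{e:lef}
\sum_i(-1)^i\tr\big(\varphi\theta\mid H_i(\pi_1(\Sigma_m);W)\big)=\sum_D\ind(D)\,\tr(\varphi_x\theta\mid W).
\end{equation}

We iterate this construction. An \emph{expansion of order $m$} of $F$ is a finite list of \emph{terms} $\varphi\in\Mod_m$, each with an integer \emph{weight} $w$, defined as follows. In order $0$ there is one term, $F$, with weight $1$. To pass from order $m$ to order $m+1$, choose a representative of each term $\varphi$. Then replace $(\varphi,w)$ by the pairs $(\varphi_x,w\ind(D))$. Different choices give different expansions, and we will use this freedom.

\begin{prop}\label{p:trace}
Let $W$ be a finite-dimensional representation of $\Mod_m$ over any field, and let $\theta$ be a commuting endomorphism. For every expansion of $F$ of order $m$,
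\[\sum_i(-1)^i\tr\big(F\theta\mid H_i(P_m;W)\big)=\sum_{(\varphi,w)}w\,\tr(\varphi\theta\mid W).\]
\end{prop}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. The Hochschild--Serre spectral sequence of $P_m\to P_{m-1}$ has $E^2_{pq}=H_p(P_{m-1};H_q(\pi_1(\Sigma_{m-1});W))$, and it is equivariant for $F$ and $\theta$. Apply the inductive hypothesis to each $\Mod_{m-1}$--module $H_q(\pi_1(\Sigma_{m-1});W)$, and then apply \eqref{e:lef}.
\end{proof}

\section{The main technical tool}\label{s:tool}

From now on $0\le m\leq m_*$. Put $A_m=H^1(\Sigma_m;\bZ/2)$. Each $\xi\in A_m$ defines a rank one local system $\bZ_\xi$ with holonomy $\pm1$. Let $K_\xi$ be the graded lattice $H_*(\Sigma_m;\bZ_\xi)/\text{torsion}$. Counting cells shows that its rank is at most $d=3|\chi(\Sigma)|+4$.

A class $\varphi\in\Mod_m$ induces an isomorphism $K_\xi\to K_{\varphi\xi}$, well defined up to sign. If $\varphi\xi=\xi$, let $L(\varphi,\xi)$ be the alternating sum of traces on $K_\xi$. It is also defined up to sign.

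Let $\varphi\in\Mod_m$ be a lift of $F$. It acts trivially on the subgroup $H^1(\Sigma;\bZ/2)$ of $A_m$. It also acts trivially on the quotient, which is detected by the holonomies around the points $z_i$. Hence $\varphi^2$ fixes every $\xi\in A_m$. Put $J=2d^2$, and define the \emph{profile} $a_\varphi\colon A_m\to\bZ^J$ and the \emph{rate} $\rho(\varphi,\xi)$ by
\[a_\varphi(\xi)=\big(L(\varphi^{2j},\xi)^2\big)_{j=1}^J,\qquad \rho(\varphi,\xi)=\max\Big\{1,\ \limsup_{j\to\infty}|L(\varphi^{2j},\xi)|^{1/2j}\Big\}.\]

The eigenvalues on $H_0$ and $H_2$ are $\pm1$. So $\rho(\varphi,\xi)^2$ is the larger of $1$ and the spectral radius of $\varphi^2$ on $H_1(\Sigma_m;\bC_\xi)$. It follows that
\begin{equation}\label{e:size}
0\leq L(\varphi^{2j},\xi)^2\leq d^2\rho(\varphi,\xi)^{4J}\qquad(1\le j\le J).
\end{equation}
The sequence $j\mapsto L(\varphi^{2j},\xi)^2$ satisfies a linear recurrence of order at most $d^2$. Two such sequences which agree in their first $2d^2$ terms are equal. Therefore
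\begin{equation}\label{e:rate}
\text{the rate $\rho(\varphi,\xi)$ is a computable function of the vector $a_\varphi(\xi)$.}
\end{equation}

In this section we prove the following.

\begin{thm}\label{t:tool}
There is a constant $B$ such that the following hold for every $f\in\Mod(S)$.
\begin{enumerate}
\item If $f$ is not pseudo-Anosov, then in each order $m$ the lift $F$ has an expansion with this property: for every term $\varphi$ there is a nonzero $\eta\in A_m$ such that $a_\varphi(\xi+\eta)=a_\varphi(\xi)$ for all $\xi$.
\item In each order $m$ the lift $F$ has an expansion, called \emph{standard}, in which $\rho(\varphi,\xi)\leq\lambda(F)$ for every term $\varphi$ and every $\xi$.
\item Suppose $\lambda(f)>1$, and call a term $\varphi$ \emph{sharp} if $\rho(\varphi,\xi)=\lambda(F)$ for some $\xi$. There is an order $m\le m_*$ in which the standard expansion has sharp terms. Their weights are nonzero, have the same sign, and have sum at most $B$ in absolute value. If $f$ is pseudo-Anosov, then each of them attains the rate $\lambda(F)$ at exactly one $\xi$.
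\end{enumerate}
\end{thm}

We begin with two lemmas on twisted Lefschetz numbers.

\begin{lemma}\label{l:pair}
Suppose that $\psi\in\Mod_m$ preserves a curve $c$ and its sides, and let $\eta\in A_m$ be the class dual to $c$. If $\psi\xi=\xi$, then $L(\psi,\xi+\eta)=\pm L(\psi,\xi)$.
\end{lemma}

\begin{proof}
Choose a representative which preserves $c$ and has no fixed point on it. The local system $\bZ_\eta$ is obtained from the trivial one by cutting along $c$ and regluing with a sign. Since $\psi$ preserves the sides of $c$, it lifts to $\bZ_\eta$ as the identity in the trivialization off $c$. So every fixed point contributes equally to the Lefschetz formulas for $\bZ_\xi$ and for $\bZ_\xi\otimes\bZ_\eta$.
\end{proof}

\begin{lemma}\label{l:growth}
Let $\varphi\in\Mod_m$ be a lift of $F$. Then $\rho(\varphi,\xi)\leq\lambda(\varphi)$. Suppose $\lambda(\varphi)>1$. Then equality holds if and only if $\varphi$ has a pseudo-Anosov piece $Y$ with stretch factor $\lambda(\varphi)$ and no odd interior singularity, such that $\xi|_Y$ is the orientation class.
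\end{lemma}

\begin{proof}
Pass to an even power $\psi$ of $\varphi$ preserving every piece. By the Mayer--Vietoris sequence, every eigenvalue of $\psi$ on $H_1(\Sigma_m;\bC_\xi)$ which is not a root of unity comes from a pseudo-Anosov piece, and conversely. So we may work on one such piece $Y$, with stretch factor $\lambda$. Let $\mathcal O$ be the local system of orientations of the unstable foliation.

Take a Markov partition. Its transition matrix $A$ is primitive, with spectral radius $\lambda$. Trivialize $\bZ_\xi\otimes\mathcal O$ on the interior of each rectangle, and choose a lift of $\psi$ to $\bZ_\xi$. Each transition then acquires a sign, and we obtain a signed transition matrix $A'$ with $|A'|\leq A$ entrywise.

A nonsingular fixed point of $\psi^j$ has index $-1$ if the orientation of its unstable leaf is preserved, and $+1$ otherwise. Fixed points of $\psi^j$ correspond to closed paths of length $j$, apart from a bounded number of exceptions on the boundary of the partition. Hence the twisted Lefschetz number of $\psi^j$ on $Y$ is $-\tr(A'^j)+O(1)$. Its growth rate is therefore at most $\lambda$. It equals $\lambda$ if $\bZ_\xi\cong\mathcal O$, because we may then take $A'=A$.

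Conversely, suppose that $A'$ has spectral radius $\lambda$. Wielandt's theorem \cite[Theorem 8.4.5]{HJ} gives $A'=\epsilon\Delta A\Delta^{-1}$, with $|\epsilon|=1$ and $\Delta$ diagonal and unitary. As $A'$ is real and $A$ is primitive, we may take $\epsilon=\pm1$ and $\Delta$ real. After changing the trivializations and the lift, every transition has sign $+1$. The trivializations now form a $\psi$--invariant section $s$ of $\bZ_\xi\otimes\mathcal O$ over the interiors of the rectangles.

Let $E$ be the set of nonsingular points over which $s$ does not extend as a flat section. It is $\psi$--invariant and lies in finitely many stable and unstable segments. If $E$ contained a segment of a leaf, then applying powers of $\psi$ would produce arbitrarily long segments in $E$. So $E$ lies in the finite set of corners of rectangles. A flat section extends over an isolated nonsingular point, so $E$ is empty. Thus $\bZ_\xi\cong\mathcal O$ away from the singularities. Since $\xi$ is defined on all of $Y$, every interior singularity is even.
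\end{proof}

\subsection{Proof of Theorem \ref{t:tool}(1)}
By the choice of $N$, the class $F$ preserves a lift $c$ of some curve on $S$, together with its sides. By Lemma \ref{l:sigma}(2), the curve $c$ is nonseparating, so its dual class in $H^1(\Sigma;\bZ/2)$ is nonzero.

At each step of the expansion, choose a representative which preserves the curve and acts on it without fixed points. The new marked point then misses the curve. By induction, every term $\varphi$ preserves, with its sides, a curve in $\Sigma_m$ which is isotopic to $c$ in $\Sigma$. The class $\eta$ dual to this curve is nonzero, because $H^1(\Sigma;\bZ/2)$ injects into $A_m$. Now apply Lemma \ref{l:pair} to the powers $\varphi^{2j}$.\qed

\subsection{Proof of Theorem \ref{t:tool}(2)}
At each step use a normal form, and take each fixed point in the interior of a pseudo-Anosov piece as a separate member of the partition. There are two kinds of fixed point $x$.
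\begin{itemize}
\item If $x$ is interior to a pseudo-Anosov piece, then $\varphi_x$ has the same pseudo-Anosov pieces as $\varphi$, except that this one is punctured at $x$. The foliations and the stretch factor are unchanged.
\item Otherwise $x$ lies in a periodic piece or in one of the closed annuli. A periodic piece stays periodic when $x$ is marked, and an annulus becomes a pair of pants. So $\varphi_x$ has exactly the same pseudo-Anosov pieces as $\varphi$.
\end{itemize}
We use the inherited maps on the pseudo-Anosov pieces at the next step. By induction, the pseudo-Anosov pieces of a term of order $m$ are those of $F$, punctured at no more than $m$ interior fixed points in total. Hence $\lambda(\varphi)=\lambda(F)$, and Lemma \ref{l:growth} applies.\qed

\subsection{Proof of Theorem \ref{t:tool}(3)}
Call a pseudo-Anosov piece of $F$ a \emph{top piece} if its stretch factor is $\lambda(F)$. Let $m$ be the least number of odd interior singularities in a top piece. Then $m\leq m_*$.

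Suppose that $\varphi$ is a sharp term of order $m$. By Lemma \ref{l:growth}, all odd interior singularities of some top piece $Y$ have been punctured. By the minimality of $m$, the piece $Y$ has exactly $m$ of them, and each of the $m$ steps marked one. All their prongs are fixed. If their prong numbers are $p_1,\dots,p_m$, then the weight of $\varphi$ is
\[\prod_{i=1}^m(1-p_i),\]
which is nonzero and has sign $(-1)^m$. The number of choices of $Y$, the number of orderings of its singularities, and the numbers $p_i$ are all bounded. This gives the constant $B$.

To see that sharp terms exist, take a top piece $Y$ with exactly $m$ odd interior singularities and mark them in any order. The orientation class is defined on the punctured piece. It is pulled back from $S$, so by Lemma \ref{l:sigma}(1) it vanishes on each reducing curve in $\partial Y$. It therefore extends to a class $\xi\in A_m$. By Lemma \ref{l:growth}, this term is sharp.

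Finally, if $f$ is pseudo-Anosov, then the punctured piece of a sharp term is all of $\Sigma_m$. So the orientation class is the only $\xi$ of rate $\lambda(F)$.\qed

\section{The covers}\label{s:covers}

Taking tensor squares removes the sign ambiguity in the maps $K_\xi\to K_{\varphi\xi}$. So $\Mod_m$ acts on the graded lattice
\[E_m=\bigoplus_{\xi\in A_m}K_\xi\otimes K_\xi,\]
permuting the summands. For $M\geq2$, let $G_{m,M}$ be the image of $\Mod_m$ in
\[\Sym(A_m)\times\GL(E_m/ME_m).\]
The rank of $E_m$ and the size of $A_m$ are bounded, so $|G_{m,M}|\leq M^{C_1}$ for a constant $C_1$.

Suppose that $u\in G_{m,M}$ and that $u^2$ fixes every element of $A_m$. The alternating sums of traces of $u^2,u^4,\dots,u^{2J}$ on the summands of $E_m/ME_m$ define a function $a_u\colon A_m\to(\bZ/M)^J$. If $u$ is the image of a lift $\varphi$ of $F$, then $a_u$ is the reduction of $a_\varphi$. Conjugating $u$ changes $a_u$ only by a permutation of $A_m$. We call $u$ \emph{unpaired} if $a_u$ is defined and takes some value exactly once.

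Write $G=G_{m,M}$. Let $X_{m,M}\to\Conf_m(\Sigma)$ be the regular $G$--cover, possibly disconnected, associated to the homomorphism $P_m\to G$. For a field $k$ we have
\[H_*(X_{m,M};k)=H_*(P_m;k[G]).\]
The group $\Mod_m$ acts on $k[G]$ by left multiplication, and this induces an action of $\Mod(\Sigma)$ on the homology. The deck group acts by right multiplication, so the two actions commute.

Given an expansion of $F$ of order $m$, let $\mu_F(u)$ be the sum of the weights of those terms whose image in $G$ is conjugate to $u$.

\begin{lemma}\label{l:mu}
Over any field $k$, the alternating sum of the traces of $Fu^{-1}$ on $H_*(X_{m,M};k)$ is $|Z_G(u)|\,\mu_F(u)$, where $Z_G(u)$ is the centralizer. In particular, $\Lambda(F,u)=|Z_G(u)|\,\mu_F(u)$, and $\mu_F$ does not depend on the expansion.
\end{lemma}

\begin{proof}
The trace of $v\mapsto\varphi vu^{-1}$ on $k[G]$ is $|Z_G(u)|$ if the image of $\varphi$ is conjugate to $u$, and is zero otherwise. Apply Proposition \ref{p:trace}.
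\end{proof}

We say that $M$ is \emph{large for $f$} if $M>d^2\lambda(f)^{4NJ}$. In that case, \eqref{e:size} and Theorem \ref{t:tool}(2) show that every entry of every profile in the standard expansion lies in $[0,M)$. These profiles can then be recovered from their reductions modulo $M$.

\begin{prop}\label{p:key}
Let $f\in\Mod(S)$.
\begin{enumerate}
\item If $f$ is not pseudo-Anosov, then $\mu_F(u)=0$ for all $m$, all $M$, and all unpaired $u\in G_{m,M}$.
\item Suppose that $\lambda(f)>1$ and that $M$ is large for $f$. Let $m$ be as in Theorem \ref{t:tool}(3), and let $u\in G_{m,M}$ be the image of a sharp term. Then $0<|\mu_F(u)|\leq B$. If $f$ is pseudo-Anosov, then $u$ is unpaired.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), compute $\mu_F$ with the expansion of Theorem \ref{t:tool}(1). The reduced profile of each term takes every value an even number of times, so no term has unpaired image.

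For (2), use the standard expansion, and let $\varphi$ be the given sharp term. Suppose that a term $\varphi'$ has image conjugate to $u$. Then $a_\varphi$ and $a_{\varphi'}$ agree modulo $M$, up to a permutation of $A_m$. Since $M$ is large for $f$, they agree over $\bZ$ up to that permutation. By \eqref{e:rate}, the term $\varphi'$ is sharp. So $\mu_F(u)$ is a nonempty sum of weights of sharp terms, and Theorem \ref{t:tool}(3) gives $0<|\mu_F(u)|\le B$.

If $f$ is pseudo-Anosov, let $\xi_0$ be the unique class with $\rho(\varphi,\xi_0)=\lambda(F)$. By \eqref{e:rate}, we have $a_\varphi(\xi)\neq a_\varphi(\xi_0)$ for all $\xi\neq\xi_0$. These vectors stay distinct modulo $M$, so $u$ is unpaired.
\end{proof}

\section{The cover algorithm}

Here we prove Theorem \ref{t:cover}. Choose $C\geq\max\{C_1,4NJ\}$ with $2^C>d^2$. Then $X_{m,M}$ has degree at most $M^C$, and any $M\geq(2\lambda(f))^C$ is large for $f$. Fix such an $M$.

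\begin{proof}[Proof of Theorem \ref{t:cover}]
Part (1) follows from Lemma \ref{l:mu} and Proposition \ref{p:key}.

For (2), the procedure is as follows.
\begin{itemize}
\item[(i)] List all $m\le m_*$ and $u\in G_{m,M}$ with $\Lambda(F,u)\neq0$.
\item[(ii)] For each such $u$ and each $\xi\in A_m$, lift $a_u(\xi)$ to an integer vector with entries in $[0,M)$.
\item[(iii)] Compute the rate of each of these vectors, as in \eqref{e:rate}, and return the $N$th root of the largest.
\end{itemize}
The list is nonempty, because in order $0$ it contains the image of $F$. Each listed $u$ is conjugate to the image of a term of the standard expansion. So the vectors in (ii) are true values of profiles of such terms, and their rates lie between $1$ and $\lambda(F)$. If $\lambda(f)>1$, the rate $\lambda(F)$ occurs by Proposition \ref{p:key}(2). In every case the procedure returns $\lambda(f)$.

For (3), if $f$ has finite order then $F=1$. Conversely, suppose that $F$ acts trivially on all the homology groups. Then $F$ has the same numbers $\Lambda(\cdot,u)$ as the identity, so $\lambda(f)=1$ by (2). The trivial module is a direct summand of $\bQ[G_{1,M}]$, so $H_1(\Sigma;\bQ)$ is an equivariant summand of $H_1(X_{1,M};\bQ)$. Hence $F$ acts trivially on $H_1(\Sigma;\bQ)$, and $f$ has finite order by Lemma \ref{l:twist}.
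\end{proof}

\section{Effective separability}

We now pass from homology to finite quotients. Let $\ell$ be the least prime greater than $M$, $B$, and all the orders $|G_{m,M}|$ for $m\le m_*$. Define $\Gamma(M)$ to be the group of those $h\in\Gamma_0$ whose preferred lift acts trivially on
\[H_1(\Sigma;\bF_\ell)\ \oplus\ \bigoplus_{m=0}^{m_*}H_*(X_{m,M};\bF_\ell).\]
This vector space is a representation of all of $\Mod(\Sigma)$, so $\Gamma(M)$ is normal in $\Mod(S)$.

By Bertrand's postulate, $\ell$ is at most a fixed power of $M$. The dimension of $H_*(X_{m,M};\bF_\ell)$ is at most $d^m|G_{m,M}|$, by the spectral sequence used in Proposition \ref{p:trace}. After enlarging $C$, the index of $\Gamma(M)$ is therefore at most $\exp(M^C)$.

\subsection{Proof of Theorem \ref{t:quotient}}
Let $F$ and $F'$ be the preferred lifts of $f^N$ and $g^N$. By hypothesis, $g^N=hf^Nh^{-1}h_0$ for some $h\in\Mod(S)$ and $h_0\in\Gamma(M)$. So $F'=h'Fh'^{-1}\yt{h_0}$, where $h'$ is a lift of $h$. The class $h'$ commutes with the deck group on $H_*(X_{m,M};\bF_\ell)$, and $\yt{h_0}$ acts trivially there. Since $\ell$ does not divide $|G_{m,M}|$, Lemma \ref{l:mu} gives
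\begin{equation}\label{e:cong}
\mu_{F'}(u)\equiv\mu_F(u)\pmod\ell\qquad\text{for all $m\le m_*$ and $u\in G_{m,M}$.}
\end{equation}

Suppose that $\lambda(f)>1$, and let $u$ be the image of a sharp term $\varphi$, as in Proposition \ref{p:key}(2). Then $0<|\mu_F(u)|<\ell$, so \eqref{e:cong} gives $\mu_{F'}(u)\neq0$.

If $f$ is pseudo-Anosov, then $u$ is unpaired. By Proposition \ref{p:key}(1), the class $g$ is pseudo-Anosov. This proves (1), with no bound on $g$.

For (2), assume that $(2\lambda(g))^C\leq M$, so that $M$ is also large for $g$. Since $\mu_{F'}(u)\neq0$, some term $\varphi'$ of the standard expansion of $F'$ has image conjugate to $u$. The profiles of $\varphi$ and $\varphi'$ agree modulo $M$ up to a permutation of $A_m$, and all their entries lie in $[0,M)$. So they agree over $\bZ$ up to that permutation. By \eqref{e:rate}, we have $\rho(\varphi',\xi)=\lambda(F)$ for some $\xi$. Theorem \ref{t:tool}(2) now gives $\lambda(F')\geq\lambda(F)$.

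This inequality is trivial if $\lambda(f)=1$, so it holds in all cases. Exchanging $f$ and $g$ gives the reverse inequality. Hence $\lambda(g)=\lambda(f)$.\qed

\subsection{Proof of Corollary \ref{c:ball}}
There is a constant $K_0$, depending on the generating set, such that two bounds hold whenever $f$ has word length at most $n$. First, $\lambda(f)\leq K_0^n$, because each generator multiplies lengths of curves by a bounded factor. Second, the matrix of $F-1$ on $H_1(\Sigma;\bZ)$, in a fixed basis, has entries of size at most $K_0^n$. This holds because $F$ is a product of at most $Nn$ lifts of generators and one deck transformation.

Take $M$ to be the least integer with $M\geq(2K_0^n)^C$. The first assertion is then Theorem \ref{t:cover}.

For the second, suppose that $f$ and $g$ have word length at most $n$ and are conjugate modulo $\Gamma(M)$. By Theorem \ref{t:quotient}, we have $\lambda(f)=\lambda(g)$, and $f$ is pseudo-Anosov exactly when $g$ is. If $f$ has finite order, then $F=1$, so $F'$ acts trivially on $H_1(\Sigma;\bF_\ell)$. As $\ell>K_0^n$, it acts trivially on $H_1(\Sigma;\bZ)$. Since $\lambda(g)=1$, Lemma \ref{l:twist} shows that $g$ has finite order. The same holds with $f$ and $g$ exchanged. Finally, choose $K$ so that $M^C\le K^n$ for all $n\geq1$.\qed

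\subsection{Proof of Corollary \ref{c:curves}}
Put $f=T_\alpha T_\beta^{-1}$. By Thurston's construction \cite[Section 14.1]{FM},
\[\lambda(f)+\lambda(f)^{-1}=2+i(\alpha,\beta)^2,\]
and $f$ is pseudo-Anosov exactly when $\alpha$ and $\beta$ fill $S$. In particular $M\geq(2\lambda(f))^C$. The class $g=T_\alpha T_{h(\beta)}^{-1}$ is equal to $f$ modulo $\Gamma(M)$. By Theorem \ref{t:quotient}, we have $\lambda(g)\geq\lambda(f)$, and $g$ is pseudo-Anosov if $f$ is. Both assertions follow.\qed

\end{document}
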